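# Functorial canonical extensions of neighborhood algebras: exact criteria beyond convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezhanishvili, Bezhanishvili and de Groot connect the Jónsson–Tarski and Thomason dualities of a one-step modal logic by a commuting square of functors. They assume that the logic is convex and that the σ-extension preserves its axioms. We weaken convexity to bounded alternation along chains, and we remove the preservation hypothesis for Horn, dual Horn and bijunctive axioms. In these classes bounded alternation is also necessary for extensions lying between σ and π. For arbitrary one-step logics we characterize the existence of a functorial canonical extension by distances in finite graphs. Finally, we show that functoriality of σ itself is at least as hard as validity in full second-order logic, and can be equivalent to the continuum hypothesis.

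## 1. Setting and known results

We work in ZFC, and all modal formulas are finitary. A *neighborhood algebra* is a Boolean algebra with an arbitrary unary operation. We write it as $(\operatorname{Clop}X,\Box)$, where $X$ is its Stone space.

A formula is *non-iterative* if it is a Boolean combination of variables and of formulas $\Box t$ with $t$ a Boolean term. It is *one-step* if, in addition, no variable occurs outside a box. The variety defined by a set $\mathrm{Ax}$ of axioms is denoted by $\mathcal V(\mathrm{Ax})$.

For one-step $\mathrm{Ax}$, Bezhanishvili, Bezhanishvili and de Groot [1] prove the two horizontal dualities in the square

$$
\begin{array}{ccc}
\mathsf{Alg}(\mathcal N_{\mathrm{Ax}})&\equiv^{\mathrm{op}}&\mathsf{Coalg}(\mathcal D_{\mathrm{Ax}})\\
\downarrow&&\downarrow\\
\mathsf{Alg}(\mathcal L_{\mathrm{Ax}})&\equiv^{\mathrm{op}}&\mathsf{Coalg}(\mathcal B_{\mathrm{Ax}}).
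\end{array}
$$

The top row relates $\mathcal V(\mathrm{Ax})$ to descriptive neighborhood frames. The bottom row relates complete atomic algebras validating $\mathrm{Ax}$ to neighborhood frames. This paper is about the vertical arrows.

An *extension rule* $\varepsilon$ on a variety assigns to each member $(\operatorname{Clop}X,\Box)$ an operation $\Box^\varepsilon$ on $\mathcal PX$ that extends $\Box$.

- The rule is *functorial* if $f^{-1}$ commutes with the extended operations whenever $f:Y\to X$ is the Stone dual of a homomorphism.
- It *preserves* an axiom if the extension of every algebra validating that axiom also validates it.
- It *completes the square* if it is functorial on $\mathcal V(\mathrm{Ax})$ and preserves $\mathrm{Ax}$.

In the last case the rule is the left vertical functor. Its dual, the right vertical functor, keeps states and maps unchanged and adds non-clopen neighborhoods.

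A *bracket* of $e\subseteq X$ is a pair $(c,o)$ with $c$ closed, $o$ open and $c\subseteq e\subseteq o$. Let $[c,o]$ be the set of clopens between $c$ and $o$. The standard rules, due to Gehrke and Jónsson [5], are

$$
\Box^\sigma e=\bigcup_{(c,o)}\ \bigcap_{a\in[c,o]}\Box a,
\qquad
\Box^\pi e=\bigcap_{(c,o)}\ \bigcup_{a\in[c,o]}\Box a,
$$

where $(c,o)$ ranges over the brackets of $e$. A rule is *intermediate* if always $\Box^\sigma e\subseteq\Box^\varepsilon e\subseteq\Box^\pi e$.

**Previous results.**

- The rule σ is functorial for monotone or antitone operations, and on varieties where $\sigma=\pi$ [4, 5, 6]. It is not functorial in general.
- The strongest result I know for the square is [1, Theorems 6.11 and 6.15]. If $\mathrm{Ax}$ implies convexity, $\Box(v\wedge v')\wedge\Box(v\vee v'')\to\Box v$, then σ is functorial. If σ also preserves $\mathrm{Ax}$, it completes the square. Dually, π is functorial under co-convexity, $\Box v\to\Box(v\wedge v')\vee\Box(v\vee v'')$. Finding preservation theorems is left open in [1]. For monotone logics, one is due to Hansen [7].
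- If functoriality is not required, canonical models exist for all non-iterative logics [12, 3]. The coalgebraic Jónsson–Tarski theorem of [10] also uses a transformation that need not be natural.

## 2. New results

Put $p_j=v_0\vee\dots\vee v_j$. For $k\ge1$ consider the one-step axiom

$$
(\mathrm{Alt}_k)\qquad \Box p_0\wedge\Box p_2\wedge\dots\wedge\Box p_{2k}\ \to\ \Box p_1\vee\Box p_3\vee\dots\vee\Box p_{2k-1}.
$$

The axiom $\mathrm{Alt}_1$ is equivalent to convexity, and the axioms become strictly weaker as $k$ grows. Every Boolean combination of finitely many monotone operations satisfies some $\mathrm{Alt}_k$.

Let $\varphi$ be non-iterative, with variables $v_1,\dots,v_n$ and boxed subformulas $\Box t_1,\dots,\Box t_m$. Put

$$R_\varphi=\{(t_1(\xi),\dots,t_m(\xi)):\xi\in2^n\}\subseteq2^m .$$

Borrowing Schaefer's classes [11], call $\varphi$ *Horn*, *dual Horn* or *bijunctive* if $R_\varphi$ is closed under coordinatewise $\wedge$, $\vee$ or ternary majority, respectively. The Boolean structure outside the boxes is unrestricted.

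Monotonicity, co-convexity, $\mathrm{Alt}_k$ and $\Box v\to v$ belong to all three classes. An axiom whose boxes contain only conjunctions of variables is Horn. Contingency, $\Box v\leftrightarrow\Box\neg v$, and self-duality, $\neg\Box v\leftrightarrow\Box\neg v$, are bijunctive.

**Theorem A.** *On every variety validating some $\mathrm{Alt}_k$ there are explicit functorial intermediate rules $\lambda,\rho,\mu,\tau$ such that:*

1. *$\lambda$ preserves all Horn axioms, $\rho$ preserves all dual Horn axioms, and $\mu$ preserves all bijunctive axioms;*
2. *$\tau=\sigma$ on convex algebras.*

The case $k=1$, with the rule $\tau$, recovers the result of [1] for σ.

The next theorem covers all one-step logics. A *system* on a Stone space $X$ is a function $W:\operatorname{Clop}X\to2$. It *satisfies* a one-step formula if the formula is true under every clopen assignment, with $\Box$ read as $W$. Let $M(X)$ be the set of systems satisfying $\mathrm{Ax}$. A continuous map $f:Y\to X$ induces $f_*:M(Y)\to M(X)$ by $(f_*V)(a)=V(f^{-1}a)$.

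For $L\ge1$ let $[L]=\{0,\dots,L\}$, and define $\alpha,\beta:[2L]\to[L]$ by

$$\alpha(j)=\lfloor j/2\rfloor,\qquad\beta(j)=\lceil j/2\rceil .$$

Let $G_L$ be the finite undirected graph on $M([L])$ in which $\alpha_*u$ is joined to $\beta_*u$ for every $u\in M([2L])$.

For $i\in2$, a vertex $t$ is an *$i$-vertex* if $t(T)=i$ whenever $L\in T$ and $0\notin T$. It is *pure* if, in addition, $t(T)$ depends only on $T\cap\{0,L\}$. Let $\delta_L$ be the distance in $G_L$ from the $0$-vertices to the $1$-vertices. Let $\delta'_L$ be the corresponding distance for pure vertices. A distance is $\infty$ if there is no path.

**Theorem B.** *Let $\mathrm{Ax}$ be any set of one-step axioms.*

1. *$\mathcal V(\mathrm{Ax})$ has a functorial intermediate rule if and only if $\sup_L\delta_L=\infty$.*
2. *$\mathcal V(\mathrm{Ax})$ has a functorial rule if and only if $\sup_L\delta'_L=\infty$.*

Together, these theorems lead to an exact version of the square theorem.

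**Theorem C.** *Let $\mathrm{Ax}$ consist of one-step axioms that are all Horn, all dual Horn, or all bijunctive. The following are equivalent:*

*(a) some intermediate rule completes the square;*

*(b) $\mathcal V(\mathrm{Ax})$ has a functorial intermediate rule;*

*(c) $\mathcal V(\mathrm{Ax})$ validates some $\mathrm{Alt}_k$.*

*In the Horn and dual Horn cases, "intermediate" may be deleted from (a) and (b).*

Some restriction on the axioms is needed: Proposition 5 gives a monotone one-step logic for which no rule completes the square.

The last theorem explains why we vary the rule instead of characterizing when σ works.

**Theorem D.** *From a second-order sentence $\psi$ one can compute a decision procedure for a set $\mathrm{Ax}_\psi$ of one-step axioms, implying co-convexity, such that σ is functorial on $\mathcal V(\mathrm{Ax}_\psi)$ if and only if $\psi$ has no model in full semantics.*

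*In particular, for one decidable set of one-step axioms, ZFC proves that σ is functorial if and only if the continuum hypothesis holds.*

## 3. Preliminaries

An algebra $(\operatorname{Clop}X,\Box)$ determines systems $W_x$ for $x\in X$, where $W_x(a)=1$ iff $x\in\Box a$. It validates a one-step set $\mathrm{Ax}$ iff every $W_x$ lies in $M(X)$. A continuous map $f:Y\to X$ is dual to a homomorphism iff $f_*W_y=W_{f(y)}$ for all $y$.

Say that *$W=i$ near $e$* if $W$ has constant value $i$ on $[c,o]$ for some bracket $(c,o)$ of $e$. The sets $[c,o]$ form a filter base, so this holds for at most one $i$. We have $x\in\Box^\sigma e$ iff $W_x=1$ near $e$, and $x\notin\Box^\pi e$ iff $W_x=0$ near $e$.

**(F1)** Let $f:Y\to X$ be continuous and let $(c,o)$ be a bracket of $f^{-1}e$. Then $(f[c],\,X\setminus f[Y\setminus o])$ is a bracket of $e$, and $f^{-1}$ maps its clopens into $[c,o]$. Hence if $V=i$ near $f^{-1}e$, then $f_*V=i$ near $e$.

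For a tuple $\bar e=(e_1,\dots,e_m)$ of subsets of $X$, let $\bar e(y)\in2^m$ be its membership vector at $y$. The tuple *obeys* $R\subseteq2^m$ if $\bar e(y)\in R$ for all $y$.

**(F2)** A tuple $\bar a$ obeys $R_\varphi$ iff $a_i=t_i(\bar b)$ for all $i$, for some tuple $\bar b$. If $\bar a$ is clopen, $\bar b$ can be taken clopen. For one given point $x$, we may prescribe $\bar b(x)$ to be any $\xi$ with $\bar t(\xi)=\bar a(x)$.

To see this, put $\bar b(y)=s(\bar a(y))$ for a suitable section $s$ of $\bar t:2^n\to R_\varphi$. Note also that every nonempty $R\subseteq2^m$ is the range of some tuple of Boolean terms.

## 4. Iterated limits: proof of Theorem A

The construction follows the two-stage definition of Jónsson and Tarski [9], with meets and joins replaced by limits.

A function from a poset to $2$ has *bounded alternation* if there is a finite bound on the length of chains along which its values alternate. A system satisfying $\mathrm{Alt}_k$ has no alternating chain with $2k+2$ terms.

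On a nonempty directed poset, a function of bounded alternation is eventually constant, since otherwise we could build an infinite alternating chain. We call its eventual value its *limit*. Precomposing with a monotone map of directed posets that has cofinal image does not change the limit.

**Lemma 1.** *Let $R\subseteq2^m$ and $x\in X$.*

*(i) Let $\bar c$ be a closed tuple obeying $R$, and let $b_i\supseteq c_i$ be clopen. There is a clopen tuple $\bar a$ obeying $R$ with $c_i\subseteq a_i\subseteq b_i$ and $\bar a(x)=\bar c(x)$.*

*(ii) Let $R$ be closed under $\wedge$, let $\bar e$ obey $R$, and let $k_i\subseteq e_i$ be closed. There is a closed tuple $\bar c$ obeying $R$ with $k_i\subseteq c_i\subseteq e_i$ and $\bar c(x)=\bar e(x)$.*

*Proof.* (i) Each $y$ has a clopen neighborhood $U_y$ that is contained in $b_i$ whenever $y\in c_i$, and misses $c_i$ whenever $y\notin c_i$. Take a finite subcover, list it starting with $U_x$, and make it disjoint in that order. On the piece coming from $U_y$, let $\bar a$ have constant membership vector $\bar c(y)$. This tuple has the required properties.

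(ii) Add $x$ to $k_i$ whenever $x\in e_i$. Let $\bar c(y)$ be the meet of all $r\in R$ with $r\ge\bar k(y)$. One such $r$ is $\bar e(y)$, so $\bar c(y)\in R$ and $\bar k(y)\le\bar c(y)\le\bar e(y)$. If $y\in c_i$ and $\bar k(y')\ge\bar k(y)$, then $y'\in c_i$. Thus $c_i$ is a finite union of finite intersections of the sets $k_j$, and is closed. ∎

Let $W$ be a system of bounded alternation. For closed $c$ put

$$\overline W(c)=\lim_{a\downarrow c}W(a),$$

where $a$ ranges over the clopen supersets of $c$, ordered by reverse inclusion.

Apply Lemma 1(i) with $R=\{r:r_1\le\dots\le r_m\}$, choosing $b_i$ so that $W$ is constant on $[c_i,b_i]$. It turns any alternating chain for $\overline W$ into one for $W$. So $\overline W$ has bounded alternation, and for every $e\subseteq X$ we can define

$$W^\lambda(e)=\lim_{c\uparrow e}\overline W(c),$$

where $c$ ranges over the closed subsets of $e$. Finally, put

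$$W^\neg(a)=W(X\setminus a),\qquad W^\rho(e)=(W^\neg)^\lambda(X\setminus e).$$

**Lemma 2.** *For systems of bounded alternation the following hold.*

*(a) If $W=i$ near $e$, then $W^\lambda(e)=W^\rho(e)=i$. In particular, $W^\lambda$ and $W^\rho$ extend $W$.*

*(b) For continuous $f:Y\to X$ we have $(f_*V)^\lambda(e)=V^\lambda(f^{-1}e)$, and likewise for $\rho$.*

*(c) Let $R$ be closed under $\wedge$, let $\bar e$ obey $R$, and let $x\in X$. For any systems $W_1,\dots,W_m$ there is a clopen tuple $\bar a$ obeying $R$ with $\bar a(x)=\bar e(x)$ and $W_i(a_i)=W_i^\lambda(e_i)$ for all $i$.*

*Proof.* The statements about $\rho$ follow from those about $\lambda$ by complementation.

(a) If $W=i$ on $[c,o]$, then $\overline W(c')=i$ for every closed $c'$ with $c\subseteq c'\subseteq e$.

(b) Let $c\subseteq X$ be closed. By compactness, the sets $f^{-1}a$ with $a\supseteq c$ clopen are cofinal among the clopen supersets of $f^{-1}c$. Hence $\overline{f_*V}(c)=\overline V(f^{-1}c)$.

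Every closed $k\subseteq f^{-1}e$ is contained in $f^{-1}f[k]$, and $f[k]$ is a closed subset of $e$. So the sets $f^{-1}c$, with $c\subseteq e$ closed, are cofinal among the closed subsets of $f^{-1}e$. Taking limits gives the claim.

(c) Choose closed $k_i\subseteq e_i$ such that $\overline{W_i}$ is constant on the closed sets between $k_i$ and $e_i$. Obtain $\bar c$ from Lemma 1(ii). Choose clopen $b_i\supseteq c_i$ with $W_i$ constant on $[c_i,b_i]$, and apply Lemma 1(i). ∎

**Proof of Theorem A.** Define

$$
\Box^\lambda e=\{x:W_x^\lambda(e)=1\},\qquad
\Box^\rho e=\{x:W_x^\rho(e)=1\},
$$

$$
\Box^\mu e=(\Box^\lambda e\setminus e)\cup(\Box^\rho e\cap e),\qquad
\Box^\tau e=\Box^\lambda e\cap\Box^\rho e .
$$

By Lemma 2(a) and (b), all four rules are intermediate and functorial.

*Preservation.* Let $\varepsilon$ be $\lambda$, $\rho$ or $\mu$, and let $\varphi$ be an axiom of the corresponding class that is valid in the algebra. Fix an assignment $\bar s$ of arbitrary subsets of $X$ and a point $x$. Put $e_i=t_i(\bar s)$.

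In the three cases, let $r\in2^m$ be $(0,\dots,0)$, $(1,\dots,1)$ and $\bar e(x)$, respectively. Then the translate $R_\varphi\oplus r$, taken modulo 2, is closed under $\wedge$. This is clear in the first two cases. In the third, the translate is closed under majority and contains $0$, and $\operatorname{maj}(0,p,q)=p\wedge q$.

In each case, the truth value of $x\in\Box^\varepsilon e_i$ is $W_x^\lambda(e_i)$ if $r_i=0$, and $(W_x^\neg)^\lambda(X\setminus e_i)$ if $r_i=1$. Complement the $e_i$ with $r_i=1$, apply Lemma 2(c) to $R_\varphi\oplus r$, and complement back. We obtain a clopen tuple $\bar a$ obeying $R_\varphi$ with

$$\bar a(x)=\bar e(x),\qquad x\in\Box a_i\iff x\in\Box^\varepsilon e_i .$$

By (F2), $a_i=t_i(\bar b)$ for a clopen assignment $\bar b$ with $\bar b(x)=\bar s(x)$. So $\varphi$ has the same truth value at $x$ under $\bar s$ as under $\bar b$. Under $\bar b$ it is true.

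*The convex case.* We know that $\Box^\sigma e\subseteq\Box^\tau e$. Conversely, let $W$ be convex with $W^\lambda(e)=W^\rho(e)=1$. There are a closed $c\subseteq e$ and a clopen $b\supseteq c$ with $W=1$ on $[c,b]$. There are also an open $o\supseteq e$ and a clopen $b'\subseteq o$ with $W=1$ on $[b',o]$. For $a\in[c,o]$ we then have $W(a\cap b)=W(a\cup b')=1$, so convexity gives $W(a)=1$. Thus $W=1$ near $e$. ∎

**Example.** Theorem A adds to [1] even for monotone logics. The rule $\mu$ completes the square for monotonicity plus self-duality, whereas σ and π do not.

To see the failure, let $X$ be the 3-adic integers with Haar measure $\nu$. Put $\Box a=X$ if $\nu(a)>1/2$, and $\Box a=\varnothing$ otherwise. No clopen has measure $1/2$, so $\Box$ is self-dual. Let $e$ be a Bernstein set. Closed subsets of $e$ and of its complement are countable, hence null. So $\Box^\sigma$ sends both sets to $\varnothing$, and $\Box^\pi$ sends both to $X$.

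## 5. The finite criterion: proof of Theorem B

A *lifting* assigns to every Stone space $X$ and every $W\in M(X)$ an extension $W^\varepsilon:\mathcal PX\to2$ such that

$$(f_*V)^\varepsilon(e)=V^\varepsilon(f^{-1}e)$$

for all continuous $f$. It is *intermediate* if $W^\varepsilon(e)=i$ whenever $W=i$ near $e$.

**Lemma 3.** *$\mathcal V(\mathrm{Ax})$ has a functorial rule iff there is a lifting. The same holds for intermediate rules and intermediate liftings.*

*Proof.* A lifting gives the functorial rule $\Box^\varepsilon e=\{x:W_x^\varepsilon(e)=1\}$.

Conversely, let $\varepsilon$ be a functorial rule and let $W\in M(X)$. Add an isolated point to form $X^*=X\sqcup\{*\}$. Put $\Box a=X^*$ if $W(a\cap X)=1$, and $\Box a=\varnothing$ otherwise. This algebra belongs to $\mathcal V(\mathrm{Ax})$. For $e\subseteq X$, set $W^\varepsilon(e)=1$ iff $*\in\Box^\varepsilon e$.

If $f_*V=W$, then $f$, extended by $*\mapsto*$, is dual to a homomorphism between the associated algebras. Functoriality therefore gives the lifting equation. Both constructions preserve being intermediate. ∎

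We prove the two parts of Theorem B together, and call part 2 the *pure case*.

**Bounded distances exclude a lifting.** Suppose the relevant distance is at most $n$ for every $L$. Every vertex of $G_L$ has a loop, witnessed by its push-forward along $j\mapsto2j$. So each $G_L$ has a walk of length exactly $n$ from a (pure) $0$-vertex to a (pure) $1$-vertex. Record each such walk together with a witness $u$ and an orientation for each edge. For each $L$ there are finitely many records.

The truncations $[L+1]\to[L]$ and $[2L+2]\to[2L]$ commute with $\alpha$ and $\beta$. Truncation sends (pure) $i$-vertices to (pure) $i$-vertices. By König's lemma there is a compatible sequence of records.

The inverse limit of the sets $[L]$ is the one-point compactification $\Omega=\mathbb N\cup\{\infty\}$. An instance of an axiom involves only finitely many clopens. Hence we obtain $t_0,\dots,t_n,u_1,\dots,u_n\in M(\Omega)$ with

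$$\{t_{j-1},t_j\}=\{\alpha_*u_j,\beta_*u_j\},$$

where $\alpha$ and $\beta$ now act on $\Omega$ and fix $\infty$.

Let $e=\{\infty\}$. Since $\alpha^{-1}e=\beta^{-1}e=e$, every lifting satisfies $t_0^\varepsilon(e)=\dots=t_n^\varepsilon(e)$. But $t_0=0$ and $t_n=1$ on $[e,\Omega\setminus\{0\}]$. So no lifting is intermediate.

In the pure case, let $r:\Omega\to\Omega$ fix $0$ and send all other points to $\infty$. Then $r_*t_0=t_0$, so every lifting has $t_0^\varepsilon(e)=t_0(\Omega\setminus\{0\})=0$. Likewise $t_n^\varepsilon(e)=1$. So no lifting exists.

**Unbounded distances give a lifting.** Consider triples $(X,W,e)$ with $W\in M(X)$ and $e\subseteq X$. Take the equivalence relation generated by

$$(Y,V,f^{-1}e)\sim(X,f_*V,e).$$

Call a triple *$i$-forced* if $W=i$ near $e$. In the pure case, require instead that $e$ be clopen and $W(e)=i$.

If no $0$-forced triple is equivalent to a $1$-forced one, set $W^\varepsilon(e)=1$ iff $(X,W,e)$ is equivalent to a $1$-forced triple. This is a lifting of the required kind. So it suffices to show that such an equivalence would bound the distances.

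After inserting identity maps, such an equivalence consists of triples $(X_j,W_j,e_j)$ for $0\le j\le n$, with $n\ge1$, together with systems $V_j\in M(Y_j)$ and maps

$$X_{j-1}\xleftarrow{\,f_j\,}Y_j\xrightarrow{\,f'_j\,}X_j .$$

These maps push $V_j$ forward to $W_{j-1}$ and $W_j$, and $f_j^{-1}e_{j-1}=(f_j')^{-1}e_j$. There are brackets $(c_0,o_0)$ of $e_0$ and $(c_n,o_n)$ of $e_n$ on which $W_0=0$ and $W_n=1$, respectively. In the pure case we take $c_0=o_0=e_0$ and $c_n=o_n=e_n$.

Put

$$X=\bigsqcup_j X_j,\qquad e=\bigsqcup_j e_j,\qquad C=c_0\cup c_n,\qquad K=(X_0\setminus o_0)\cup(X_n\setminus o_n).$$

Call two points of $X$ *related* if they are equal or form a pair $\{f_j(y),f'_j(y)\}$. Let $N(S)$ be the set of points related to a point of $S$. The relation is closed, so $N$ takes closed sets to closed sets. Related points agree on membership in $e$. Since $C\subseteq e$ and $K\cap e=\varnothing$, the set $C$ misses every $N^l(K)$.

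Fix $L$. By downward induction choose clopens $U_L,\dots,U_1$ with

$$C\subseteq U_L,\qquad N(U_{l+1})\subseteq U_l,\qquad U_l\cap N^{l-1}(K)=\varnothing .$$

The induction step is possible because $U_{l+1}\cap N^l(K)=\varnothing$ makes the closed sets $N(U_{l+1})$ and $N^{l-1}(K)$ disjoint.

Let $g(x)$ be the number of $l$ with $x\in U_l$. Then $g:X\to[L]$ is continuous, equals $L$ on $C$, equals $0$ on $K$, and differs by at most $1$ on related points.

Put $t_j=(g|_{X_j})_*W_j$. Then $t_0$ is a $0$-vertex and $t_n$ is a $1$-vertex. In the pure case both are pure, because $g$ takes only the values $0$ and $L$ on $X_0\cup X_n$.

Finally, fix $j$ and put $h=gf_j$, $h'=gf_j'$ and $m=\min(h,h')$. Since $h-m\in\{0,1\}$, the map $m+h:Y_j\to[2L]$ satisfies

$$\alpha\circ(m+h)=m,\qquad\beta\circ(m+h)=h.$$

So $m_*V_j$ is adjacent to $h_*V_j=t_{j-1}$. In the same way it is adjacent to $t_j$. The distance is therefore at most $2n$ for every $L$. ∎

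**Corollary 4.** *There is no functorial extension rule on the variety of contingency algebras, and hence none on the variety of all neighborhood algebras.*

*Proof.* The system $u(S)=|S\setminus\{0\}|\bmod2$ on $[2L]$ satisfies $\Box v\leftrightarrow\Box\neg v$. We have $\beta_*u=0$ and $\alpha_*u(T)=|T\cap\{0,L\}|\bmod2$. Thus $\delta'_L\le1$ for all $L$. ∎

In particular, the rule that adds no new neighborhoods is not functorial for algebra homomorphisms.

## 6. The square: proof of Theorem C

Theorem A gives (c)⇒(a), and (a)⇒(b) is trivial. Suppose that (c) fails, and fix $L$.

Since $\mathrm{Alt}_L$ fails, some $W\in M(X)$ has an alternating chain with $2L+1$ terms. Put $i=W(X)$. Drop the first or the last term and adjoin endpoints, to get clopens

$$\varnothing=a_0\subseteq a_1\subseteq\dots\subseteq a_{2L}\subseteq a_{2L+1}=X$$

such that, for $1\le r\le2L$, the value $W(a_r)$ is $i$ for even $r$ and $1-i$ for odd $r$.

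We use the following observation. Let $m:\mathcal P[2L]\to\operatorname{Clop}X$. Suppose that for each $y\in X$, the truth value of $y\in m(S)$, as a Boolean function of $S$, preserves every $R_\varphi$ with $\varphi\in\mathrm{Ax}$. Then $m$ sends tuples obeying $R_\varphi$ to tuples obeying $R_\varphi$. By (F2), $W\circ m\in M([2L])$.

**The Horn case.** Given an enumeration $j_1,\dots,j_{2L+1}$ of $[2L]$, let $\ell(S)$ be the largest $r\geq 0$ with $j_1,\dots,j_r\in S$. Put $m(S)=a_{\ell(S)}$. For $y\in a_r\setminus a_{r-1}$, we have $y\in m(S)$ iff $j_1,\dots,j_r\in S$. This is a nonempty conjunction, so $W\circ m\in M([2L])$.

Let $u$ arise in this way from the enumeration $(2L,2L-1,\dots,0)$, and $u'$ from $(2L,0,1,\dots,2L-1)$. The four push-forwards $\alpha_*u,\beta_*u,\alpha_*u',\beta_*u'$ all have value $W(\varnothing)$ when $L\notin T$, and value $i$ when $T=[L]$.

Now let $L\in T\ne[L]$. For the first enumeration, $\ell$ is $2L$ minus the largest missing point. For the second, it is $1$ plus the least missing point.

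- For $\alpha^{-1}T$, the largest missing point is odd and the least is even.
- For $\beta^{-1}T$, the largest missing point is even. The least is $0$ if $0\notin T$, and odd otherwise.

For these $T$ we therefore get

$$
\beta_*u(T)=i,\qquad
\alpha_*u(T)=\alpha_*u'(T)=1-i,\qquad
\beta_*u'(T)=\begin{cases}1-i&0\notin T,\\ i&0\in T.\end{cases}
$$

So $\beta_*u$ is a pure $i$-vertex and $\beta_*u'$ is a pure $(1-i)$-vertex. Both are adjacent to $\alpha_*u=\alpha_*u'$. Hence $\delta'_L\le2$ for all $L$, and by Theorem B there is no functorial rule at all.

**The dual Horn case.** Replace the operation $\Box$ by $\Box\neg$. This turns dual Horn axioms into Horn axioms and transfers functorial rules. It does not affect the validity of $\mathrm{Alt}_k$, since complementation reverses chains. So the Horn case applies.

**The bijunctive case.** Take $m$ from the first enumeration, and put

$$m'(S)=\begin{cases}m(S)&0\notin S,\\ X\setminus m([2L]\setminus S)&0\in S.\end{cases}$$

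Write $s_j$ for the truth value of $j\in S$, and put $p\star q=\operatorname{maj}(s_0,p,q)$. For $y\in a_r\setminus a_{r-1}$, the truth value of $y\in m'(S)$ is $s_{j_1}\star\dots\star s_{j_r}$. This function preserves every majority-closed relation, so $u''=W\circ m'\in M([2L])$.

On sets omitting $0$, the system $u''$ agrees with $W\circ m$. By the computation above, $\beta_*u''$ is an $i$-vertex and $\alpha_*u''$ is a $(1-i)$-vertex. Hence $\delta_L\le1$ for all $L$, and (b) fails by Theorem B. ∎

The preservation hypothesis of [1] cannot be removed for arbitrary axioms, even by changing the rule. The proof uses the classical paradoxical decomposition of the free group.

**Proposition 5.** *There is a one-step axiom implying monotonicity for which no rule completes the square.*

*Proof.* Let $\varphi$ be $\Box t_1\wedge\Box t_2\wedge\Box t_3\to\Box t_4\vee\Box t_5\vee\Box t_6$, with terms chosen so that

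$$R_\varphi=\{r:r_1+r_2+r_3\le r_4+r_5+r_6\}.$$

Applied to $(a,a,a,b,b,b)$ with $a\subseteq b$, it gives monotonicity.

Let $X$ be the profinite completion of the free group $F=\langle g,h\rangle$, with Haar measure $\nu$. Put $W(a)=1$ iff $\nu(a)>1/2$. Integration shows that $W$ satisfies $\varphi$. The cosets of an open subgroup of index $3$ partition $X$ into clopens $b_0,b_1,b_2$ of measure $1/3$.

Suppose some rule completes the square, and take the lifting constructed in Lemma 3. Then $W^\varepsilon$ is invariant under left translations. By (F2), and since $0\in R_\varphi$, it satisfies the implication $\varphi$ for all tuples of subsets of $X$ obeying $R_\varphi$.

Since $F$ is residually finite, it acts freely on $X$. Choose orbit representatives. Let $e_\pm$ consist of the points $wq$, where $q$ is a representative and the reduced word $w$ begins with $g^{\pm1}$. Then $g^{-1}e_+=X\setminus e_-$. For each sign, the sets $e_\pm,he_\pm,h^2e_\pm$ are pairwise disjoint.

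If $W^\varepsilon(e_+)=1$, the tuple $(e_+,he_+,h^2e_+,b_0,b_1,b_2)$ violates $\varphi$. If $W^\varepsilon(e_+)=0$, the tuple of complements of $(b_0,b_1,b_2,e_-,he_-,h^2e_-)$ violates $\varphi$. ∎

## 7. The rule σ: proof of Theorem D

Thomason [14] reduced second-order logic to consequence over Kripke frames. The reduction here is a different one, and uses only one-step axioms.

### 7.1 The axioms

We begin with a standard normal form (cf. [8]). Consider structures $D$ with a unary predicate $P$ and a binary predicate $E$, and put $E_d=\{i\in P:E(i,d)\}$. Call $D$ *full* if every subset of $P$ equals some $E_d$.

From $\psi$ one computes a universal first-order sentence $\theta$, in a finite language with function symbols, such that $\psi$ has a model iff $\theta$ has a full model. To do so, assert that $P$ has an injective pairing function, and relativize $\psi$ to a nonempty predicate contained in $P$. Replace relation variables by elements $d$, reading $E_d$ as a set of codes of tuples. Then Skolemize.

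Let $\mathsf T$ be the following many-sorted first-order theory. A model consists of:

- a model $D$ of $\theta$;
- a nontrivial Boolean algebra $B$ with a subalgebra $A$;
- an element $w\in A$ and maps $u,v:D\to A$;
- a subset $Z\subseteq B$ and maps $z\mapsto z^-$ and $z\mapsto z^+$ from $Z$ to $A$.

For $n\ge1$, let $Z_n$ be the definable set of those $z\in Z$ with $z^-\wedge w\le u(d_1)\vee\dots\vee u(d_n)$ for some $d_1,\dots,d_n$. Two elements *meet* if they are not disjoint. The axioms are as follows.

**(T1)** $Z$ is an antichain. For $z\in Z$, the element $z^-$ is the largest element of $A$ below $z$, and $z^+$ is the least element of $A$ above $z$. The elements $z\setminus z^-$ are disjoint for distinct $z$.

**(T2)** For each $n$: if $z_1,\dots,z_n\in Z\setminus Z_n$, then $\bigwedge_j(z_j^+\setminus z_j^-)\ne0$.

**(T3)** For disjoint finite $I,J\subseteq P$, every $z^+$ meets $w\wedge\bigwedge_{i\in I}v(i)\wedge\bigwedge_{j\in J}\neg v(j)$. This is a scheme in the sizes of $I$ and $J$.

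**(T4)** For each function symbol $F$ of $\theta$, including constants: if $z^-$ meets each of $u(d_1),\dots,u(d_r)$, then $z^+$ meets $u(F(d_1,\dots,d_r))$.

**(T5)** Suppose $i\in P$ and $z^-$ meets $u(i)$. Then for every $d$, the element $z^-\wedge u(d)$ is below $v(i)$ if $E(i,d)$, and below $\neg v(i)$ otherwise.

In a model of $\mathsf T$, let $f:Y\to X$ be the surjection of Stone spaces dual to $A\subseteq B$. Let $W$ be the system on $Y$ with $W(b)=0$ iff $b\in Z$.

Define $\mathrm{Ax}_\psi$ to be the set of one-step formulas satisfied by $W$ in every model of $\mathsf T$. It contains co-convexity because $Z$ is an antichain. By the completeness theorem it is recursively enumerable, uniformly in $\psi$. Replacing its $n$-th formula by a conjunction of $n$ copies (Craig's trick) gives an equivalent decidable set of one-step formulas.

### 7.2 If ψ has no model, then σ is functorial

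**Lemma 6.** *Suppose that in a model of $\mathsf T$ there is a non-clopen $e\subseteq Y$ such that $[c,o]\cap Z\ne\varnothing$ for every bracket $(c,o)$ of $e$. Then $D$ has a full substructure.*

*Proof.* The sets $[c,o]\cap Z$ generate a proper filter on $Z$, and "almost all" refers to this filter. Each $z$ differs from $e$ at some point, so some bracket excludes $z$. Thus the filter contains all cofinite sets.

If $y\in e$, almost all $z$ contain $y$. By (T1), $y$ belongs to at most one set $z\setminus z^-$, so almost all $z^-$ contain $f(y)$. If $y\notin e$, almost all $z^-$ omit $f(y)$. Hence $e=f^{-1}e_0$ for some $e_0\subseteq X$.

Let $(c,o)$ be a bracket of $e_0$. Almost all $z$ lie in $[f^{-1}c,f^{-1}o]$. For such $z$, compactness gives $a,a'\in A$ with $c\subseteq a$, $a\le z\le a'$ and $a'\subseteq o$. Therefore

$$c\subseteq z^-\subseteq z^+\subseteq o\quad\text{for almost all }z.\tag{$*$}$$

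In particular, a closed subset of $X$ that meets almost all $z^+$ must meet $e_0$.

By (T2) and compactness, some $x\in X$ belongs to $z^+\setminus z^-$ for every $z\in Z\setminus\bigcup_nZ_n$. By $(*)$, almost all $z$ have $x\notin z^+\setminus z^-$, whether or not $x\in e_0$. So almost all $z$ belong to $\bigcup_nZ_n$. Using $(*)$ again, every point of $e_0\cap w$ lies in some $u(d)$.

Put $D'=\{d:u(d)\cap e_0\ne\varnothing\}$. If $d_1,\dots,d_r\in D'$, almost all $z^-$ meet each $u(d_j)$. By (T4), almost all $z^+$ meet $u(F(d_1,\dots,d_r))$, so this clopen meets $e_0$. Thus $D'$ is closed under the functions.

Let $\xi\subseteq P\cap D'$. By (T3) and compactness, the closed set

$$w\cap\bigcap_{i\in\xi}v(i)\cap\bigcap_{j\in P\setminus\xi}(X\setminus v(j))$$

meets every $z^+$. So it contains a point $x'\in e_0$. This point lies in some $u(d)$, and then $d\in D'$.

For each $i\in P\cap D'$, almost all $z^-$ contain $x'$ and meet $u(i)$. By (T5),

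$$E(i,d)\iff x'\in v(i)\iff i\in\xi .$$

Hence $D'$ is nonempty and full. ∎

Assume that $\psi$ has no model. Since $\theta$ is universal, no model of $\theta$ has a full substructure. By Lemma 6, in every model of $\mathsf T$ we have $W=1$ near each non-clopen set. So $W$ is constant near every subset of $Y$.

Now let $W'$ be any system satisfying $\mathrm{Ax}_\psi$ on a nonempty Stone space $X'$. We claim that $W'=W\circ h$ for some model of $\mathsf T$ and some Boolean homomorphism $h:\operatorname{Clop}X'\to B$.

By first-order compactness it suffices to treat a finite subalgebra $\{a_1,\dots,a_m\}$. Choose terms $t_1,\dots,t_m$ with range $R=\{\bar a(x):x\in X'\}$. Let $\varphi$ say that the truth values of the $\Box t_i$ do not form the tuple $(W'(a_i))_i$. By (F2), $W'$ refutes $\varphi$, so $\varphi\notin\mathrm{Ax}_\psi$. Hence some model of $\mathsf T$ has a tuple $\bar b$ obeying $R$ with $W(b_i)=W'(a_i)$ for all $i$. Since $\bar b$ obeys $R$, the map $a_i\mapsto b_i$ is a homomorphism. This proves the claim.

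By the claim and (F1), every such $W'$ is constant near every set. Let $g$ be dual to a homomorphism in $\mathcal V(\mathrm{Ax}_\psi)$. For each $y$ and $e$ there is an $i$ with $W_y=i$ near $g^{-1}e$. By (F1), $W_{g(y)}=i$ near $e$. Thus $y\in\Box^\sigma g^{-1}e$ iff $g(y)\in\Box^\sigma e$, and σ is functorial.

### 7.3 If ψ has a model, then σ is not functorial

We need a set $e_2\subseteq\beta\mathbb N$ such that every compact subset of $e_2$ or of its complement is finite. Bernstein's construction gives one. The space $\beta\mathbb N$ and each of its infinite closed subsets have cardinality $2^{\mathfrak c}$ [2, §3.6]. There are $2^{\mathfrak c}$ countably infinite subsets. By recursion of length $2^{\mathfrak c}$, choose two fresh points in the closure of each, and put exactly one of them into $e_2$.

For a set $S$, let $S_\infty=S\cup\{\infty\}$ be the one-point compactification of the discrete space $S$. Let $D$ be a full model of $\theta$, and identify $2^P$ with the space of subsets of $P$. Define

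$$X_1=2^P\times D_\infty,\qquad X_2=\beta\mathbb N,\qquad X=X_1\sqcup X_2,\qquad A=\operatorname{Clop}X,$$

$$w=X_1,\qquad u(d)=2^P\times\{d\},\qquad v(i)=\{\xi:i\in\xi\}\times D_\infty,$$

$$e_0=\{(E_d,d):d\in D\}\cup e_2 .$$

Let $S$ be the set of brackets of $e_0$. For each $s=(c,o)\in S$ we construct clopens with $c\subseteq p_s\subseteq q_s\subseteq o$.

*On $X_1$.* The disjoint open sets $u(d)$ cover $e_0\cap X_1$, and each contains exactly one of its points. By compactness, $c\cap X_1=\{(E_d,d):d\in H_0\}$ for a finite set $H_0$.

For every $d$, choose a clopen $N_d\subseteq2^P$ with $E_d\in N_d$ and $N_d\times\{d\}\subseteq o$. By fullness, these sets cover $2^P$. Choose a finite $H_1\supseteq H_0$ such that the $N_d$ with $d\in H_1$ cover $2^P$, and such that $H_1$ contains all values of the function symbols on tuples from $H_0$. Put

$$
p_s\cap X_1=\bigcup_{d\in H_0}\{\xi\in N_d:\xi\cap H_0=E_d\cap H_0\}\times\{d\},
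\qquad
q_s\cap X_1=\bigcup_{d\in H_1}N_d\times\{d\}.
$$

*On $X_2$.* The set $Q=(c\cap X_2)\cup(X_2\setminus o)$ is finite. Choose $n_s\ge\max(3,|H_0|,|Q|)$. There is a clopen $r_s\supseteq Q$ corresponding to a union of at most $n_s$ residue classes modulo $n_s^2$. Its density is at most $1/n_s$. Choose a clopen $b\subseteq X_2$ with $c\cap X_2\subseteq b\subseteq o$, and put

$$p_s\cap X_2=b\cap r_s,\qquad q_s\cap X_2=b\cup(X_2\setminus r_s).$$

Then $(q_s\setminus p_s)\cap X_2=X_2\setminus r_s$, which is nonempty.

Now let $Y=X\times S_\infty$ and $B=\operatorname{Clop}Y$. Embed $A$ in $B$ using the projection $f:Y\to X$. Put

$$z_s=(p_s\times S_\infty)\cup(q_s\times\{s\}),\qquad Z=\{z_s:s\in S\}.$$

Then $z_s^-=p_s$ and $z_s^+=q_s$. The sets $z_s\setminus z_s^-=(q_s\setminus p_s)\times\{s\}$ are nonempty and pairwise disjoint. In particular, the $z_s$ are distinct and none belongs to $A$.

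We check that this is a model of $\mathsf T$.

- **(T1)** It remains to show that $Z$ is an antichain. If $z_s\le z_t$ with $s\ne t$, then $q_s\subseteq p_t$, so $r_s\cup r_t=X_2$. This is impossible, since both densities are at most $1/3$.
- **(T2)** We have $z_s\in Z_n$ for all $n\ge n_s$. So if $z_s\notin Z_n$, then $r_s$ has density less than $1/n$. No $n$ such sets cover $X_2$.
- **(T3)** The set $q_s\cap X_1$ projects onto $2^P$.
- **(T4)** The set $p_s$ meets $u(d)$ iff $d\in H_0$, and $q_s$ meets $u(d)$ iff $d\in H_1$.
- **(T5)** If $i\in P\cap H_0$ and $(\xi,d)\in p_s$, then $i\in\xi$ iff $i\in E_d$.

Define $\Box$ on $B$ by $\Box b=0$ for $b\in Z$, and $\Box b=1$ otherwise. Every system $W_y$ of this algebra equals $W$, so the algebra belongs to $\mathcal V(\mathrm{Ax}_\psi)$. It has $A$ as a subalgebra, on which $\Box$ is constantly $1$. Hence $\Box_A^\sigma e_0=X$.

On the other hand, let $(c,o)$ be a bracket of $f^{-1}e_0$, and let $s$ be the bracket of $e_0$ given by (F1). Then

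$$c\subseteq f^{-1}p_s\subseteq z_s\subseteq f^{-1}q_s\subseteq o.$$

So $W$ is not $1$ near $f^{-1}e_0$, and

$$\Box_B^\sigma f^{-1}e_0=\varnothing\ne Y=f^{-1}\Box_A^\sigma e_0 .$$

Thus σ is not functorial. This proves the first assertion of Theorem D. For the second, take a second-order sentence that has a model exactly when the continuum hypothesis fails; see [13]. ∎

## 8. Concluding remarks

For recursively enumerable $\mathrm{Ax}$, the two conditions in Theorem B are $\Pi^0_2$. Indeed, $G_L$ is finite, so each inequality $\delta_L>n$ or $\delta_L'>n$ is witnessed by finitely many axioms. By Theorem D, functoriality of σ is not even definable in second-order arithmetic. Yet each $\mathrm{Ax}_\psi$ implies co-convexity, and hence $\mathrm{Alt}_2$, so the rules of Theorem A are functorial on all the varieties $\mathcal V(\mathrm{Ax}_\psi)$.

Two questions are not settled here. Outside the three classes of Theorem C, Theorem B characterizes the existence of a functorial rule, but not of one that also preserves the axioms. Also, the axiom sets in Theorem D are infinite, so the complexity of functoriality of σ for finite sets of one-step axioms is not determined.
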